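\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}
\newcommand{\sub}[1]{\bigskip\noindent{\bf\large #1}\ }
\def\Z{{\mathbb Z}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\bfa{{\bf a}}
\def\bfb{{\bf b}}
\def\bfc{{\bf c}}

\begin{document}

\begin{center}
{\large\bf A crossing model for regular crystals of arbitrary Cartan type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} Danilov, Karzanov and Koshevoy showed that the graphs generated by their crossing model are exactly the regular $A_n$-crystals. We construct a crossing model for every generalized Cartan matrix, symmetrizable or not, and prove that it generates exactly the regular crystals having a source. In finite type these are all regular crystals, and in type $A_n$ the model is the original one. For a symmetrizable matrix, the switch condition of the model is one quadratic equation for each pair of components.

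We also describe the components by linear inequalities. This proves Kanakubo's conjecture on polyhedral realizations for all symmetrizable Kac--Moody algebras.
\end{quote}

\section{Introduction}

Kashiwara~\cite{Kas91} attached an edge-colored directed graph, the {\em crystal}, to each irreducible integrable highest weight module over a quantized Kac--Moody algebra. For simply-laced Cartan matrices, Stembridge~\cite{Ste} characterized these graphs by axioms involving two colors at a time. In the same spirit, we call a connected graph a {\em regular crystal} if its two-colored components are highest weight crystals of the prescribed types.

Danilov, Karzanov and Koshevoy~\cite{DKK} introduced the {\em crossing model} for type $A_n$. It encodes a vertex of the crystal of highest weight $c_1\omega_1+\dots+c_n\omega_n$ by functions $f^1,\dots,f^n$, where $f^k$ represents a vertex of the crystal of highest weight $c_k\omega_k$. These functions are tied by a {\em switch condition}, and an edge of the crystal increases one value of one function by 1. The main theorem of that paper \cite[Theorem~5.2]{DKK} says that the resulting graphs are exactly the regular $A_n$-crystals.

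We remove the restriction on the type. For an arbitrary generalized Cartan matrix $M$, the components $f^k$ are the functions reachable from zero by two simple local steps. The switch condition says that nothing can be transferred from $f^k$ to $f^l$ when $k<l$. Our main result (Theorem~\ref{tm:main}) is that {\em this model generates exactly the regular $M$-crystals having a source, and all regular $M$-crystals when $M$ is of finite type}. Behind it is the fact that each vertex of the crystal has a least decomposition into components, which changes by one unit along each edge. The model has the following further properties.

(i) The possible components are the integer solutions of an explicit system of linear inequalities, indexed by the fundamental crystals of the transposed matrix (Theorem~\ref{tm:ineq}). This includes a conjecture of Kanakubo \cite[Conjecture~4.1]{Kan}.

(ii) If $M$ is symmetrizable, the switch condition is equivalent to the equations $Q(f^k,f^l)=0$ for $k<l$, where $Q$ is an explicit quadratic expression (Proposition~\ref{pr:quad}). In type $A_n$ they become the switch condition of~\cite{DKK}.

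(iii) In every finite type the model has a principal lattice and a skeleton (Proposition~\ref{pr:princ}). It also gives a quadratic Gr\"obner basis for the toric ideal of the corresponding Nakashima--Zelevinsky polytopes (Corollary~\ref{cor:toric}).

Let us describe the closest earlier work. Crystals of types $B$ and $C$ are studied through type $A$ in~\cite{DKK12}. Dranowski, Elek, Kamnitzer and Morton-Ferguson~\cite{DEKM} treat multiples of one minuscule weight by reverse plane partitions. The sum $f^1+\dots+f^n$ is a point of the polyhedral realization of Nakashima and Zelevinsky~\cite{NZ,Nks}, or equivalently a Nakajima monomial~\cite{Nak03,Kas03}. The mere existence of decompositions of such points was known in two situations. Fujita~\cite{Fuj} proved it for particular words in the classical types and $G_2$. For bipartite simply-laced diagrams it follows from the theory of product monomial crystals~\cite{KTWWY,Gib}; see also~\cite{KLLPW}, and \cite{AN} for products in type $C$. Explicit inequalities in finite types were obtained case by case in~\cite{Hos,KN}, and their relation to fundamental modules has also been studied by Joseph~\cite{Jos}. Kanakubo~\cite{Kan} proved his conjecture for the classical, classical affine and rank two algebras.

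We use two borrowed tools besides the results quoted in Section~2. The linear-algebraic data in Sections~3 and~4 are points of Nakajima's graded quiver varieties~\cite{Nak01}, and the bilinear form used there comes from the same theory; we apply them on a tree covering the Dynkin diagram and prove what we need. The sufficiency of our inequalities is shown by the descent method of~\cite{NZ}.

Section~2 contains definitions and known facts. The model is defined in Section~3 (functions) and Section~4 (moves). Section~5 proves the main theorem and compares the model with that of~\cite{DKK}. Sections~6 and~7 give the applications in finite type. We end with an example in type $A_4$ showing that the periodic word underlying the model cannot be replaced by an arbitrary reduced word.

\section{Regular crystals and backgrounds}

\sub{2.1. Definitions.}
Let $M=(m_{ij})$ be an $n\times n$ generalized Cartan matrix: $m_{ii}=2$, the other entries are nonpositive integers, and $m_{ij}=0$ if and only if $m_{ji}=0$. Our convention is $m_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. The matrix is {\em symmetrizable} if $d_im_{ij}=d_jm_{ji}$ for some positive integers $d_i$. In that case $B(\bfc)$ denotes the crystal graph of highest weight $\sum c_i\omega_i$, where $\bfc\in\Z_+^n$. We identify $\omega_k$ with the $k$-th unit tuple.

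Cartan matrices of size at most two are symmetrizable, so the following definition makes sense for every $M$. A {\em regular $M$-crystal} is a nonempty connected digraph with edge colors $1,\dots,n$ such that, for each set $J$ of one or two colors, every component of the spanning subgraph with colors in $J$ is isomorphic to some $B(\bfb)$ for the submatrix $M_J$. For type $A_n$ this is the class considered in~\cite{DKK}; see Section~2.1 and Theorem~2.2 there. If $M$ is symmetrizable, each $B(\bfc)$ is regular.

In a regular crystal the edges of color $i$ form disjoint finite paths and define a partial invertible operator $F_i$. Let $h_i(v)$ and $t_i(v)$ be the numbers of times that $F_i$ and $F_i^{-1}$, respectively, can be applied to $v$. By a {\em source} we mean any vertex of zero indegree.

\sub{2.2. Sources.}
The next two propositions adapt arguments from~\cite{Ste} and \cite[Proposition~2.4]{DKK}.

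\begin{prop}\label{pr:unique}
Let $L$ be a regular $M$-crystal with exactly one source $o$ and with a height function to $\Z_+$ that increases by 1 along each edge. Let $K$ be a regular $M$-crystal with a source $o'$ such that $h_i(o')=h_i(o)$ for all $i$. Then $K\cong L$.
\end{prop}

\begin{proof}
By induction on the height of $x$ we define $\pi(x)\in K$ so that, for all $i$, the vertices $x$ and $\pi(x)$ have the same $h_i$ and $t_i$, and $\pi(F_i^{-1}x)=F_i^{-1}\pi(x)$ whenever $t_i(x)>0$. Put $\pi(o)=o'$. For $x\ne o$, choose $i$ with $t_i(x)>0$ and put $\pi(x)=F_i\pi(F_i^{-1}x)$.

Take any color $j$. Let $C$ be the $\{i,j\}$-component of $x$ and $z$ its source, which is lower than $x$. Then $\pi(z)$ is the source of its $\{i,j\}$-component $C'$ and has the same $h_i,h_j$ as $z$. Hence there is an isomorphism $C\to C'$. By induction along paths from $z$, it agrees with $\pi$ on the vertices of $C$ lower than $x$, and therefore at $x$. This gives the required properties of $\pi(x)$ for the color $j$.

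Thus $\pi$ commutes with all $F_i^{\pm1}$, and it is surjective since $K$ is connected. Suppose $\pi(x)=\pi(x')$. Some string of operators $F_i^{-1}$ takes $x$ to $o$. It takes $x'$ to a vertex with image $o'$, which is a source and so equals $o$. Hence $x=x'$.
\end{proof}

\begin{prop}\label{pr:source}
If $M$ is of finite type, every regular $M$-crystal has a source.
\end{prop}

\begin{proof}
Put $H_i(v)=F_i^{-t_i(v)}(v)$. In a crystal $B(\bfb)$ of finite type, the product of the $H_i$ along any reduced word of the longest element sends every vertex to the source~\cite{Kas93,Lit}. Applying this to two-colored components, we see that the $H_i$ satisfy the braid relations. So their product $H$ along a reduced word of the longest element $w_0$ is independent of the word. Such a word can begin with any $i$. Hence $t_i(H(v))=0$ for all $i$ and $v$.
\end{proof}

Some assumption on $M$ is needed here. In affine type $A_2^{(1)}$ the crystal $B(\omega_1)$ has no vertex of zero outdegree, so reversing its edges gives a regular crystal without a source.

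\sub{2.3. Monomials.}
Consider pairs $p=(i,s)$ with {\em level} $i\in\{1,\dots,n\}$ and {\em column} $s\in\Z$. Order them by increasing $s$, and within a column by decreasing $i$. Put $p^\pm=(i,s\pm1)$. For $p$ in level $i$ and $q$ in level $j$, write $m_{pq}=m_{ij}$. All functions below are integer-valued with finite support. We write $e_p$ for the unit function at $p$, and put $|x|=\sum_px(p)$ and $\langle x,y\rangle=\sum_px(p)y(p)$. Define
\[
A_p=e_p+e_{p^+}+\sum_{p<q<p^+}m_{qp}e_q .
\]
The $A_p$ are linearly independent, because the first nonzero value of $A_p$ is at $p$.

For a function $y$ and a level $i$, form the partial sums $S_s=\sum_{t\le s}y(i,t)$, and let $\mu$ be their maximum. If $\mu>0$, put $F_iy=y-A_p$, where $p=(i,s)$ and $s$ is the first index with $S_s=\mu$. If $\mu>\sum_ty(i,t)$, put $F_i^{-1}y=y+A_p$, where now $s$ is the last such index. In both cases we say that the operator {\em acts at} $p$. These operators are mutually inverse and define the {\em monomial graph}. By the choice of $s$,
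\begin{numitem}\label{eq:signs}
if $F_i$ acts at $p$, then $y(p)>0$; if $F_i^{-1}$ acts at $p$, then $y(p)\ge0>y(p^+)$.
\end{numitem}

\begin{theorem}[{\cite[Theorem~4.3]{Kas03}}]\label{tm:kas}
If $M$ is symmetrizable, each component of the monomial graph that has a source is isomorphic to some $B(\bfb)$.
\end{theorem}

We need this theorem only for matrices of size at most two.

\section{Description of the crossing model}

\sub{3.1. Admissible and feasible functions.}
The {\em nodes} of the model are the pairs $(i,s)$ with $s\ge1$. Functions on nodes are extended by zero to the other pairs. A {\em supply} is a nonnegative function $w$ on the nodes. A tuple $\bfc\in\Z_+^n$ is regarded as the supply $\sum_ic_ie_{(i,1)}$ in the first column. Each function $x$ is considered together with a supply $w$, and its {\em slack} is $\partial x=w-\sum_px(p)A_p$. Explicitly,
\begin{equation}\label{eq:slack}
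\partial x(p)=w(p)-x(p)-x(p^-)+\sum_{p^-<q<p}|m_{pq}|\,x(q).
\end{equation}
When functions are added, so are their supplies and their slacks.

There are two kinds of {\em steps} at a node $p$, both keeping the supply. The {\em raising} step $x\mapsto x+e_p$ is allowed if $\partial x(p)>0$. The {\em lowering} step $x\mapsto x-e_p$ is allowed if $\partial x(p^+)<0$. A set of functions with a given supply is {\em closed} if no step leads out of it. Let $\A(w)$ be the smallest closed set containing 0. Its members are called {\em admissible}.

Fix tuples $\bfc^1,\dots,\bfc^r\in\Z_+^n$ with sum $\bfc$. The {\em standard} choice is $r=n$ and $\bfc^k=c_k\omega_k$, but our arguments work for any choice. For a sequence $f=(f^1,\dots,f^r)$ with $f^k\in\A(\bfc^k)$, put $\bar f=f^1+\dots+f^r$ and call $f$ a {\em decomposition} of $\bar f$. We say that $f$ is {\em feasible} if it obeys the {\em switch condition}:
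\begin{numitem}\label{eq:switch}
for $k<l$ there is no nonzero function $\delta\ge0$ such that $f^k-\delta\in\A(\bfc^k)$ and $f^l+\delta\in\A(\bfc^l)$.
\end{numitem}
If such a $\delta$ exists, the corresponding change of $f$ is called a {\em transfer}.

\sub{3.2. The covering forest.}
It is not evident that admissible functions are nonnegative. We prove this by expressing their values as sums of dimensions.

Let $T$ be a forest whose vertices are properly colored by $1,\dots,n$, so that a vertex of color $j$ has exactly $|m_{ij}|$ neighbors of each color $i\ne j$. We take one tree for each component of the Dynkin diagram. Such a tree is grown from a root, and it is determined by the color of the root. Therefore the group $\Gamma$ of color-preserving automorphisms of $T$ is transitive on each color class.

A {\em covering node} is a pair $a=(t,s)$ with $t\in T$ and $s\ge1$. It lies {\em over} the node $p=(i,s)$, where $i$ is the color of $t$. Put $a^\pm=(t,s\pm1)$. Let $N(a)$ consist of the covering nodes $(t',s')$, with $t'$ adjacent to $t$, that lie over nodes strictly between $p^-$ and $p$. Note that $a\in N(b)$ if and only if $b\in N(a^+)$. For a function $\xi$ and a supply $\hat w$ on covering nodes, put
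\[
\partial\xi(a)=\hat w(a)-\xi(a)-\xi(a^-)+\sum_{b\in N(a)}\xi(b),
\]
and define steps as before. The {\em projection} of a function is obtained by summing its values over each node. By the choice of $T$, projection commutes with $\partial$.

A {\em realization} of $\xi$ with supply $\hat w$ consists of rational vector spaces $V_a,W_a$ of dimensions $\xi(a),\hat w(a)$ and of injective linear maps
\[
\alpha_a:V_a\to U_a:=W_a\oplus\bigoplus_{b\in N(a)}V_b
\]
such that $\beta_a\alpha_a=0$ for all $a$. Here $\alpha_{ab}:V_a\to V_b$ denotes a component of $\alpha_a$, and $\beta_a:U_a\to V_{a^-}$ is zero on $W_a$ and equals $\alpha_{ba^-}$ on $V_b$. The spaces in column 0 are zero. Thus
\begin{equation}\label{eq:dim}
\partial\xi(a)=\dim U_a-\dim V_a-\dim V_{a^-}.
\end{equation}
A {\em lift} of $x$ is a realizable function that projects to $x$ and whose supply projects to that of $x$.

\begin{prop}\label{pr:lift}
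Steps preserve realizability. For any supply $w$, the functions having a lift form a closed set containing $\A(w)$, and each of them satisfies
\begin{equation}\label{eq:pos}
x\ge0\qquad\mbox{and}\qquad\partial x(i,1)\ge0\quad\mbox{for all }i.
\end{equation}
\end{prop}

\begin{proof}
If $\partial\xi(a)>0$, then $\dim\ker\beta_a>\dim V_a$ by~\eqref{eq:dim}. Add a new basis vector to $V_a$, and let $\alpha_a$ send it to a vector of $\ker\beta_a$ outside the old image. The maps into $V_a$ keep their values. This realizes $\xi+e_a$.

If $\partial\xi(a^+)<0$, then the rank of $\beta_{a^+}$ is at most $\dim U_{a^+}-\dim V_{a^+}<\dim V_a$. All maps into $V_a$ are components of $\beta_{a^+}$. Replacing $V_a$ by a hyperplane containing their images, we realize $\xi-e_a$.

Now let $\xi$ be a lift of $x$. If $\partial x$ is positive (negative) at a node, then so is $\partial\xi$ at some covering node over it. Hence every step from $x$ lifts to a step from $\xi$. The zero function has a lift. Finally, \eqref{eq:pos} follows from~\eqref{eq:dim} and the injectivity of $\alpha_a$.
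\end{proof}

Let $x$ have supply $\bfc$ and satisfy~\eqref{eq:pos}. If $F_i^{\pm1}$ acts on $\partial x$ at $p$, then $p$ is a node, by~\eqref{eq:signs}. We put $F_i^{\pm1}x=x\pm e_p$. This is a step, and $\partial$ commutes with $F_i^{\pm1}$. Moreover,
\begin{numitem}\label{eq:descent}
if $x\ne0$, then some $F_i^{-1}$ is applicable to $x$.
\end{numitem}
Indeed, let $p$ be the last node with $x(p)>0$, and let $i$ be its level. Then $\partial x(p^+)=-x(p)<0$, and $\partial x$ vanishes at all later nodes of level $i$.

\begin{prop}\label{pr:closed}
For a supply $\bfc$, the only nonempty closed set of functions satisfying~\eqref{eq:pos} is $\A(\bfc)$. Each of its members is obtained from 0 by the operators $F_i$.
\end{prop}

\begin{proof}
Let $X$ be such a set and $x\in X$. By~\eqref{eq:descent} and induction on $|x|$, the operators $F_i^{-1}$ take $x$ to 0 within $X$. So $0\in X$, which gives $\A(\bfc)\subseteq X$. The reversed path consists of raising steps, so $x\in\A(\bfc)$.
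\end{proof}

\begin{corollary}\label{cor:sum}
A function with supply $\bfc$ is admissible if and only if it has a lift. Also $\A(\bfb+\bfc)=\A(\bfb)+\A(\bfc)$ for all $\bfb,\bfc\in\Z_+^n$.
\end{corollary}

\begin{proof}
Apply Propositions~\ref{pr:lift} and~\ref{pr:closed}. The set $\A(\bfb)+\A(\bfc)$ is closed because a step allowed for a sum is allowed for one of the summands.
\end{proof}

We denote by $K(\bfc)$ the digraph on $\A(\bfc)$ defined by the $F_i$. It is connected, 0 is its only source, and $\partial$ identifies it with a component of the monomial graph.

\sub{3.3. Linear inequalities.}
An asterisk will mark objects defined for the transposed matrix. From the definition of $A_p$ one gets $A_p(q)=A_q^*(p^+)$. Consequently,
\begin{numitem}\label{eq:incr}
if the supply of $u$ lies in the first column, then $\langle u,\partial x\rangle$ changes by $\partial x(p)$ when $e_p$ is added to $u$, and by $\partial^*u(p^+)$ when $e_p$ is added to $x$.
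\end{numitem}

\begin{prop}\label{pr:pair}
If $u\in\A^*(\bfb)$ and $x\in\A(w)$, where $\bfb\in\Z_+^n$ and $w$ is any supply, then $\langle u,\partial x\rangle\ge0$.
\end{prop}

\begin{proof}
Use induction on $|u|+|x|$, the case $u=0$ being trivial. Otherwise, by~\eqref{eq:descent} and~\eqref{eq:signs}, there is a node $p$ with $u-e_p\in\A^*(\bfb)$ and $\partial^*u(p)\ge0$. If $\partial x(p)\ge0$, replace $u$ by $u-e_p$. If $\partial x(p)<0$, then $p^-$ is a node by~\eqref{eq:pos}, and we replace $x$ by the admissible function $x-e_{p^-}$. By~\eqref{eq:incr}, neither replacement increases $\langle u,\partial x\rangle$.
\end{proof}

\begin{theorem}\label{tm:ineq}
A function $x$ with supply $\bfc$ is admissible if and only if
\begin{align}
\langle x,\partial^*u\rangle&\ge0\quad\mbox{for all nodes $q$ and all }u\in\A^*(e_q),\label{eq:I}\\
\langle u,\partial x\rangle&\ge0\quad\mbox{for all $k$ and all }u\in\A^*(\omega_k).\label{eq:II}
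\end{align}
The union of the sets $\A(\bfc)$ over all $\bfc\in\Z_+^n$ is defined by~\eqref{eq:I} alone.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{pr:pair}, applied to $M$ and to its transpose.

Let $x\ne0$ satisfy both systems. Taking $u=0$ in~\eqref{eq:I} and $u=e_{(k,1)}$ in~\eqref{eq:II}, we get~\eqref{eq:pos}. So some $F_i^{-1}$ acts on $x$ at a node $p$, and $\partial x(p^+)\le-1$. By induction on $|x|$, it suffices to check both systems for $x-e_p$.

Passing to $x-e_p$ decreases the left side of~\eqref{eq:I} by $t=\partial^*u(p)$. If $t>0$, then $t$ raising steps give $u+te_p\in\A^*(e_q)$. By the transposed form of~\eqref{eq:incr},
\[
0\le\langle x,\partial^*(u+te_p)\rangle=\langle x,\partial^*u\rangle+t\,\partial x(p^+)\le\langle x,\partial^*u\rangle-t.
\]
The left side of~\eqref{eq:II} decreases by $t=\partial^*u(p^+)$. If $t>0$, then $u+te_{p^+}\in\A^*(\omega_k)$, and
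\[
0\le\langle u+te_{p^+},\partial x\rangle\le\langle u,\partial x\rangle-t.
\]
This proves sufficiency. If only~\eqref{eq:I} is assumed, take all $c_i\ge|x|$. Then the second condition in~\eqref{eq:pos} holds automatically throughout the induction, and~\eqref{eq:II} is not needed.
\end{proof}

\noindent{\bf Remark 1.}
Let $M$ be symmetrizable, and let $\iota=(i_1,i_2,\dots)$ be a sequence containing each color infinitely often. Kashiwara's embedding~\cite{Kas93,Nks} identifies $B(\bfc)$ with the set $\A_\iota(\bfc)$ of integer sequences generated from 0 by the following rule. The operator $F_i$ adds 1 at the first position $p$ with $i_p=i$ that maximizes
\begin{equation}\label{eq:NZ}
c_i-x(p)-\sum_{q<p}m_{i,i_q}x(q),
\end{equation}
provided that the maximum is positive. The image of $B(\infty)$ is $\bigcup_\bfc\A_\iota(\bfc)$.

The sequence is {\em adapted} if any two colors $i,j$ with $m_{ij}<0$ alternate in it. For such a sequence, number the colors so that they first occur in the order $n,\dots,1$, and index the $s$-th occurrence of $i$ by $(i,s)$. Then \eqref{eq:NZ} is the partial sum $S_s$ for $\partial x$, and so $\A_\iota(\bfc)=\A(\bfc)$.

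Kanakubo's conjecture \cite[Conjecture~4.1]{Kan} states that, for adapted $\iota$, the image of $B(\infty)$ is defined by the inequalities $\langle x,y\rangle\ge0$. Here $y$ runs over the components of the monomial graph of the transposed matrix that contain $e_q$ for some node $q$. By~\eqref{eq:pos}, shifting a supply $\bfb$ to a later column simply shifts $\A^*(\bfb)$. So these components are the sets $\partial^*\A^*(e_q)$, and the conjecture is the last assertion of Theorem~\ref{tm:ineq}.

\section{Moves in the model}

Let $f$ be a decomposition. By Corollary~\ref{cor:sum}, $\bar f\in\A(\bfc)$.

The {\em forward move} $\phi_i$ is applicable when $F_i$ acts on $\bar f$, say at $p$. It increases $f^k(p)$ by 1, where $k$ is the {\em last} index with $\partial f^k(p)>0$.

The {\em backward move} $\psi_i$ is applicable when $F_i^{-1}$ acts on $\bar f$, say at $p$. It decreases $f^k(p)$ by 1, where $k$ is the {\em first} index with $\partial f^k(p^+)<0$.

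These indices exist by~\eqref{eq:signs}, and each move is a step on $f^k$. So the result is again a decomposition. To show that moves preserve feasibility, we first express the switch condition on the covering forest.

\sub{4.1. Transfers.}
For realizable functions $\xi',\xi''$ with supplies in the first column, put $E(\xi',\xi'')=\langle\xi',\partial\xi''\rangle$.

\begin{prop}\label{pr:transfer}
One has $E(\xi',\xi'')\ge0$. If $E(\xi',\xi'')>0$, there is a nonzero function $\delta\ge0$ such that $\xi'-\delta$ and $\xi''+\delta$ are realizable with the supplies of $\xi'$ and $\xi''$, respectively.
\end{prop}

\begin{proof}
Take a finite induced subforest $T'$ of $T$ that carries both functions and both supplies. Number its vertices so that the colors weakly increase. On $T'$ the slack is then given by~\eqref{eq:slack} for the symmetric Cartan matrix with diagram $T'$. For this matrix and a fixed supply, the realizable functions carried by $T'$ form a closed set and satisfy~\eqref{eq:pos}. They are admissible by Proposition~\ref{pr:closed}, so $E\ge0$ by Proposition~\ref{pr:pair}.

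Suppose $E>0$. Choose realizations of $\xi'$ and $\xi''$, marked by one and two primes. For a family $\theta$ of linear maps $\theta_a:V'_a\to U''_a$, put $V_a=V'_a\oplus V''_a$ and $W_a=W''_a$, and define
\[
\alpha_a(v',v'')=\bigl((\alpha'_{ab}v')_{b\in N(a)},\ \theta_av'+\alpha''_av''\bigr)\in\Bigl(\bigoplus_{b\in N(a)}V'_b\Bigr)\oplus U''_a=U_a.
\]
The relation $\beta_a\alpha_a=0$ reduces to the vanishing of the map
\[
\beta''_a\theta_a+\sum_{b\in N(a)}\theta_{ba^-}\alpha'_{ab}:\ V'_a\to V''_{a^-},
\]
which is linear in $\theta$. By~\eqref{eq:dim}, the space $\Theta$ of solutions satisfies
\begin{equation}\label{eq:theta}
\dim\Theta\ge\sum_a\xi'(a)\bigl(\dim U''_a-\xi''(a^-)\bigr)=E+\langle\xi',\xi''\rangle .
\end{equation}

For $\theta\in\Theta$, define subspaces $Z_a\subseteq V_a$ recursively by $Z_a=\alpha_a^{-1}\bigl(\bigoplus_{b\in N(a)}Z_b\bigr)$. The maps induced on the quotients $V_a/Z_a$ are injective, so these quotients form a realization with the supply of $\xi''$. Since the $\alpha''_a$ are injective, induction gives $Z_a\cap V''_a=0$. Hence $Z_a$ projects injectively to $V'_a$. The images are preserved by the maps $\alpha'_{ab}$, so they form a realization with the supply of $\xi'$. Thus $\delta(a)=\xi'(a)-\dim Z_a$ is as required, unless it is identically zero.

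If $\delta=0$, then each $Z_a$ is the graph of a linear map $g_a:V'_a\to V''_a$, and
\[
\theta_a=(g_b\alpha'_{ab})_{b\in N(a)}-\alpha''_ag_a .
\]
The families of this form make up a space of dimension at most $\langle\xi',\xi''\rangle$. By~\eqref{eq:theta}, we can choose $\theta\in\Theta$ outside it.
\end{proof}

Call a decomposition $f$ {\em orthogonal} if its components have lifts $\xi^1,\dots,\xi^r$ such that
\begin{equation}\label{eq:orth}
E(\gamma\xi^j,\xi^l)=0\qquad\mbox{for all $j<l$ and all }\gamma\in\Gamma.
\end{equation}
Every feasible $f$ is orthogonal. Indeed, choose any lifts. Each $\gamma\xi^j$ is also a lift of $f^j$, and a positive value of $E$ would give a transfer, by Proposition~\ref{pr:transfer} and Corollary~\ref{cor:sum}.

\sub{4.2. Backward and forward moves.}

\begin{prop}\label{pr:back}
Let $f$ be orthogonal, and suppose that $\psi_i$ decreases $f^k(p)$. Then
\begin{equation}\label{eq:neutral}
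\partial f^j(p^+)=0\ \ (j<k),\qquad\partial f^k(p)\ge0,\qquad\partial f^l(p)=0\ \ (l>k).
\end{equation}
Moreover, $\psi_if$ is orthogonal, and $\phi_i\psi_if=f$.
\end{prop}

\begin{proof}
Take lifts satisfying~\eqref{eq:orth}. For $j<l$ and any node $q$, the following rules hold.

(a) If $\partial\xi^l$ is negative somewhere over $q$, then $\partial\xi^j\le0$ everywhere over $q$.

(b) If $\partial\xi^j$ is negative somewhere over $q^+$, then $\partial\xi^l\le0$ everywhere over $q$.

\noindent
To see this, note that \eqref{eq:incr} holds on the forest with $\partial^*=\partial$. If $\partial\xi^l(a)<0$, then $\xi^l-e_{a^-}$ is realizable, and
\[
0\le E(\gamma\xi^j,\xi^l-e_{a^-})=-\partial\xi^j(\gamma^{-1}a).
\]
If $\partial\xi^j(a^+)<0$, then $\xi^j-e_a$ is realizable, and
\[
0\le E(\gamma(\xi^j-e_a),\xi^l)=-\partial\xi^l(\gamma a).
\]
Both rules now follow from the transitivity of $\Gamma$.

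Choose $a$ over $p$ with $\partial\xi^k(a^+)<0$. For $j<k$, rule (a) gives $\partial\xi^j\le0$ over $p^+$, while $\partial f^j(p^+)\ge0$ by the choice of $k$. So $\partial\xi^j$ vanishes over $p^+$.

For $l>k$, rule (b) gives $\partial\xi^l\le0$ over $p$. Suppose $\partial f^l(p)<0$ for some $l\ge k$. Then $\partial f^j(p)\le0$ for $j<l$ by rule (a), and for $j>l$ by what has just been shown. Hence $\partial\bar f(p)<0$, contrary to~\eqref{eq:signs}. Therefore $\partial f^k(p)\ge0$, and $\partial\xi^l$ vanishes over $p$ for all $l>k$. This proves~\eqref{eq:neutral}.

By these vanishings and~\eqref{eq:incr}, replacing $\xi^k$ by $\xi^k-e_a$ preserves~\eqref{eq:orth}. So $\psi_if$ is orthogonal. By~\eqref{eq:neutral}, its last component with positive slack at $p$ is the $k$-th. Since $F_i$ acts on $\bar f-e_p$ at $p$, we get $\phi_i\psi_if=f$.
\end{proof}

\begin{prop}\label{pr:bij}
Each $x\in\A(\bfc)$ has exactly one feasible decomposition $f$. For every decomposition $g$ of $x$,
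\begin{equation}\label{eq:least}
f^1+\dots+f^k\le g^1+\dots+g^k\qquad\mbox{for all }k.
\end{equation}
The moves $\phi_i$ and $\psi_i$ preserve feasibility and are mutually inverse on feasible sequences.
\end{prop}

\begin{proof}
First we show, by induction on $|x|$, that $x$ has at most one orthogonal decomposition. This is clear for $x=0$. Otherwise some $F_i^{-1}$ acts on $x$. If $f$ and $g$ are orthogonal decompositions of $x$, then $\psi_if=\psi_ig$ by induction and Proposition~\ref{pr:back}. Applying $\phi_i$ gives $f=g$.

A decomposition $g$ of $x$ exists by Corollary~\ref{cor:sum}. A transfer increases $\sum_kk|g^k|$, which is at most $r|x|$. So transfers lead from any $g$ to a feasible decomposition. It is orthogonal, hence unique, and feasibility is equivalent to orthogonality. Transfers do not increase the partial sums of components, which gives~\eqref{eq:least}.

Backward moves preserve feasibility by Proposition~\ref{pr:back}. Finally, let $\phi_i$ be applicable to a feasible $f$, and let $f'$ be the feasible decomposition of $F_i\bar f$. Then $\psi_if'=f$ by uniqueness, and so $\phi_if=f'$.
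\end{proof}

\sub{4.3. The switch condition as an equation.}
Let $M$ be symmetrizable, and write $d_p=d_i$ for $p$ in level $i$. For admissible functions $x,z$ with supplies in the first column, put
\[
Q(x,z)=\sum_pd_p\,x(p)\,\partial z(p).
\]

\begin{prop}\label{pr:quad}
One has $Q(x,z)\ge0$. A decomposition $f$ is feasible if and only if $Q(f^k,f^l)=0$ for all $k<l$.
\end{prop}

\begin{proof}
Let $dx$ be the function $p\mapsto d_px(p)$, with its supply scaled in the same way. Then $\partial^*(dx)=d\,\partial x$ by~\eqref{eq:slack}. So a raising step at $p$ for $x$ gives $d_p$ raising steps for $dx$. By Proposition~\ref{pr:closed}, $dx$ is admissible for the transposed matrix, and $Q(x,z)=\langle dx,\partial z\rangle\ge0$ by Proposition~\ref{pr:pair}. Also, by~\eqref{eq:incr},
\begin{equation}\label{eq:Qincr}
\begin{aligned}
Q(x+e_p,z)-Q(x,z)&=d_p\,\partial z(p),\\
Q(x,z+e_p)-Q(x,z)&=d_p\,\partial x(p^+).
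\end{aligned}
\end{equation}

By~\eqref{eq:neutral} and~\eqref{eq:Qincr}, a backward move from a feasible sequence changes none of the numbers $Q(f^k,f^l)$ with $k<l$. Backward moves lead to the zero sequence, so these numbers vanish.

Conversely, suppose they vanish. Then $Q\ge0$ and~\eqref{eq:Qincr} give rules (a) and (b) in the proof of Proposition~\ref{pr:back} for the functions $f^k$ themselves, with ``at $q$'' in place of ``over $q$''. As in that proof, the rules imply~\eqref{eq:neutral}. Hence $\psi_if$ satisfies the same equations, and $\phi_i\psi_if=f$. By induction on $|\bar f|$ and Proposition~\ref{pr:bij}, $f$ is feasible.
\end{proof}

\noindent{\bf Example.}
Let $n=2$, $m_{12}=-2$, $m_{21}=-1$, and $(d_1,d_2)=(1,2)$. List values at the nodes $(2,1),(1,1),(2,2),(1,2)$. The set $\A(\omega_1)$ consists of the four functions $x=(0,a,b,c)$ with $1\ge a\ge b\ge c\ge0$. The set $\A(\omega_2)$ consists of $0000$, $1000$, $1100$, $1200$, $1210$. For these five functions $z$, the value $Q(x,z)$ is $0$, $2(a-b)$, $a-c$, $2(b-c)$, $0$, respectively. So there are $4+3+2+3+4=16$ feasible pairs, in agreement with $|B(1,1)|=16$.

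\section{The relation of the model to regular crystals}

Let $\K(\bfc)$ be the digraph whose vertices are the feasible sequences and whose edges of color $i$ are the pairs $(f,\phi_if)$.

\begin{theorem}\label{tm:reg}
$\K(\bfc)$ is a regular $M$-crystal. Its only source is the zero sequence, and $h_i(0)=c_i$ for all $i$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:bij}, $f\mapsto\bar f$ is an isomorphism from $\K(\bfc)$ to the connected graph $K(\bfc)$, whose only source is 0. Starting from 0, the operator $F_i$ acts exactly $c_i$ times, each time at $(i,1)$.

Let $C$ be a component of $K(\bfc)$ with colors in a set $J$ of size at most two. Send $x\in C$ to the restriction of $\partial x$ to the levels in $J$. This map commutes with $F_i^{\pm1}$ for $i\in J$. It is injective, because the members of $C$ differ only in these levels and the functions $A_p$ for $M_J$ are linearly independent. So $C$ is isomorphic to a component of the monomial graph of $M_J$. A member of $C$ with $|x|$ minimum is a source of $C$, and Theorem~\ref{tm:kas} applies.
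\end{proof}

The number $|\bar f|$ is a height function on $\K(\bfc)$. So Theorem~\ref{tm:reg} and Propositions~\ref{pr:unique} and~\ref{pr:source} give our main result.

\begin{theorem}\label{tm:main}
Let $M$ be any generalized Cartan matrix. Up to isomorphism, the graphs $\K(\bfc)$, $\bfc\in\Z_+^n$, are exactly the regular $M$-crystals having a source. If $M$ is symmetrizable, then $\K(\bfc)\cong B(\bfc)$. If $M$ is of finite type, then every regular $M$-crystal is one of these graphs.
\end{theorem}

It remains to check that the construction extends the original one.

\begin{prop}\label{pr:typeA}
For type $A_n$ and the standard choice $\bfc^k=c_k\omega_k$, the feasible sequences and the moves are those of~\cite{DKK}.
\end{prop}

\begin{proof}
The multinode $V_i(s)$ of~\cite{DKK} corresponds to our node $(i,s)$. The base subgraph $G^k$ corresponds to the rectangle $1\le s\le n-k+1$, $0\le i-s\le k-1$. Let $g$ be a function supported in $G^k$, with supply $c_k\omega_k$. As in \cite[Section~4]{DKK}, let $\tilde g(i,s)$ equal $c_k$ if $s\le0$ or $i-s\ge k$, equal $g(i,s)$ on $G^k$, and equal 0 elsewhere on $\Z^2$. Put
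\[
\sigma_g(i,s)=\tilde g(i,s)-\tilde g(i+1,s+1),\qquad\nu_g(i,s)=\tilde g(i+1,s)-\tilde g(i,s).
\]
These are the differences on the SE- and SW-edges. The monotonicity and boundedness conditions \cite[(3.1)(i),(ii)]{DKK} say that $\sigma_g,\nu_g\ge0$. Call such a $g$ {\em monotone}. At each node, \eqref{eq:slack} becomes
\begin{equation}\label{eq:rhomb}
\partial g(i,s)=\nu_g(i,s)-\nu_g(i-1,s-1)=\sigma_g(i-1,s-1)-\sigma_g(i,s-1).
\end{equation}

Let $g$ be monotone. By~\eqref{eq:rhomb}, a raising step at $p=(i,s)$ requires $\nu_g(i,s)>0$ and $\sigma_g(i-1,s-1)>0$. A lowering step requires $\nu_g(i-1,s)>0$ and $\sigma_g(i,s)>0$. In either case $p\in G^k$, and the step preserves monotonicity. Condition~\eqref{eq:pos} holds since $\nu_g$ vanishes in column 0. By Proposition~\ref{pr:closed}, the monotone functions form $\A(c_k\omega_k)$.

Summing~\eqref{eq:rhomb} by parts along the diagonals $i-s={\rm const}$, we obtain
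\[
Q(f^k,f^l)=\sum_{p\in G^k}\sigma_{f^k}(p)\,\nu_{f^l}(p).
\]
All terms are nonnegative, and those with $p\notin G^l$ vanish. By Proposition~\ref{pr:quad}, $f$ is feasible if and only if, in each multinode, no node with a non-tight SE-edge precedes a node with a non-tight SW-edge. This is the switch condition \cite[(3.1)(iii)]{DKK}.

Finally, the numbers $\pi(s,t)$ in \cite[(4.5)]{DKK} are the differences $S_t-S_s$ of the partial sums of $\partial\bar f$. So the active multinode is the node where $F_i$ acts on $\bar f$. The forward moves of the two models thus produce feasible sequences with the same sum, and these coincide by Proposition~\ref{pr:bij}.
\end{proof}

\section{Principal lattice and skeleton}

From now on $M$ is of finite type. In this section we use the standard choice of the $\bfc^k$ and extend \cite[Propositions~6.1 and~6.2]{DKK}.

Let $g_k$ be the sink of $K(\omega_k)$. No raising step applies to it, so $\partial g_k\le0$. The level sums of $\partial g_k$ are the coordinates of the lowest weight $w_0\omega_k=-\omega_{k'}$, where $k\mapsto k'$ is a permutation of the colors. Hence $\partial g_k=-e_{q_k}$ for a node $q_k$ of level $k'$. We call $q_k$ the {\em terminal} node of that level. Then
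\begin{numitem}\label{eq:terminal}
each $x\in\A(\bfc)$ vanishes at and after the terminal node of a level; its slack is nonpositive at that node and zero after it.
\end{numitem}
The first claim follows from the transposed form of Proposition~\ref{pr:pair}, by pairing $x$ with the slacks of $dg_k$ and of its shifts to later columns. If the second claim failed, one step would give an admissible function violating the first.

For $0\le\bfa\le\bfc$, put $f[\bfa]=(a_1g_1,\dots,a_ng_n)$. These sequences form the {\em principal lattice}. The {\em interval} between two vertices is the union of the directed paths from the first to the second.

\begin{prop}\label{pr:princ}
For $0\le\bfa\le\bfb\le\bfc$, the map $f\mapsto f+f[\bfa]$ is an isomorphism from $\K(\bfb-\bfa)$ onto the interval of $\K(\bfc)$ between $f[\bfa]$ and $f[\bfb]$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:sum}, $f^k+a_kg_k\in\A(c_k\omega_k)$. Let $k<l$, and let $x$ and $z$ be admissible with supplies that are multiples of $\omega_k$ and $\omega_l$, respectively. The function $x$ arises from 0 by raising steps, so it vanishes at the node $(l,1)$, which precedes $(k,1)$. It also vanishes at $q_l$. Hence $Q(x,g_l)=0$, and $Q(x,z)$ does not depend on the supply of $z$ at $(l,1)$. Next, $Q(g_k,z)\le Q(g_k,0)=0$ by~\eqref{eq:Qincr}, so $Q(g_k,z)=0$. Therefore
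\[
Q(f^k+a_kg_k,\ f^l+a_lg_l)=Q(f^k,f^l)=0,
\]
and $f+f[\bfa]$ is feasible.

We may now work with sums. Put $v[\bfa]=\sum_ka_kg_k$. The vertex $v[\bfb]$ is the sink of $K(\bfb)$, since its slack is nonpositive. Enlarging the supply from $\bfb$ to $\bfc$ adds, in each level, a nonnegative constant to all $S_s$ with $s\ge1$. As $S_1\ge0$, this does not affect the operators $F_i^{-1}$. So the paths of $K(\bfc)$ ending at $v[\bfb]$ make up $K(\bfb)$.

The map $x\mapsto x+v[\bfa]$ from $\A(\bfb-\bfa)$ to $\A(\bfb)$ changes the slack only by decreasing it at terminal nodes. By~\eqref{eq:terminal}, it commutes with all $F_i$. So its image is the union of the paths of $K(\bfb)$ beginning at $v[\bfa]$.
\end{proof}

In particular, take $\bfb-\bfa=c_k\omega_k$. If we fix $f^j=a_jg_j$ for $j\ne k$ and let $f^k$ run over all of $\A(c_k\omega_k)$, we obtain a copy of $B(c_k\omega_k)$ inside $\K(\bfc)$. The union of these copies is the {\em skeleton}.

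\section{Polytopes and other words}

Let $P(\bfc)$ be the convex hull of $\A(\bfc)$. By Theorem~\ref{tm:ineq}, its integer points are exactly the admissible functions. By Corollary~\ref{cor:sum}, $P(\bfb+\bfc)=P(\bfb)+P(\bfc)$, and each integer point of $NP(\bfc)$ is a sum of $N$ integer points of $P(\bfc)$. It follows that $P(\bfc)$ is the closure of $\bigcup_NN^{-1}\A(N\bfc)$, which is the Nakashima--Zelevinsky polytope. Thus, for adapted sequences, these polytopes are normal lattice polytopes and are additive in the weight, in every finite type.

Since the switch condition involves only two components at a time, more can be said.

\begin{corollary}\label{cor:toric}
The semigroup $\{(\bfc,x):x\in\A(\bfc)\}$ is generated by the pairs $(\omega_k,x)$ with $x\in\A(\omega_k)$. The toric ideal of these generators has a quadratic Gr\"obner basis.
\end{corollary}

\begin{proof}
The first claim follows from Corollary~\ref{cor:sum}. Give the variable of $(\omega_k,x)$ the weight $\rho=kN+|x|$, where $N$ exceeds all the numbers $|x|$. Order monomials by degree, then by the value of $-\sum\rho^2$ over their factors, and then lexicographically.

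List the factors of a monomial by weakly increasing $\rho$. This gives a decomposition in which all the tuples $\bfc^j$ are unit tuples. A transfer between two factors increases $\sum\rho^2$. So it gives a quadratic binomial of the ideal whose leading term divides the monomial. A monomial divisible by no such leading term therefore gives a feasible sequence. By Proposition~\ref{pr:bij}, distinct monomials of this kind have distinct images in the semigroup. Hence these binomials form a Gr\"obner basis.
\end{proof}

One may ask whether a crossing model can be built over every sequence $\iota$ of Remark~1, adapted or not. The answer is negative, because decompositions need not exist.

\begin{prop}
In type $A_4$, let $\iota$ begin with the reduced word $(3,2,1,2,3,4,3,2,1,3)$ of $w_0$. Then $\A_\iota(\omega_1+\omega_3)\ne\A_\iota(\omega_1)+\A_\iota(\omega_3)$.
\end{prop}

\begin{proof}
By rule~\eqref{eq:NZ}, $\A_\iota(\omega_1)$ consists of 0 and the sums $e_3+\dots+e_j$ for $3\le j\le6$. The set $\A_\iota(\omega_3)$ consists of the ten sequences
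\[
(e_1+\dots+e_a)+(e_6+\dots+e_{5+b}),\qquad0\le b\le a\le3.
\]
So $x(7)\le x(2)$ for every $x$ in the sum of these sets. For the weight $\omega_1+\omega_3$, the same rule gives
\[
F_3F_4F_2F_1F_3(0)=e_1+e_3+e_4+e_6+e_7,
\]
which violates this inequality.
\end{proof}

\end{document}
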